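\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\Kb}{\overline K}
\begin{document}

\title{Strangeness and Baryon Density:\\
How Sharp Can the $K^+/\pi^+$ Horn Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The baryon density dependence of the kaon to pion ratio is derived within
statistical hadronization for an arbitrary hadron spectrum and arbitrary
branching ratios. We show that a peak produced by baryon density has a minimum
width in $\mu_{\rm S}/T$. The bound is attained by a gas in which the peak is
exactly a hyperbolic secant. We show next that neither the double ratio
$\sqrt{K^+K^-/\pi^+\pi^-}$ nor any other function of mean yields involving
pions is free of baryon density for all decay tables. We construct a
combination of cumulants which is exactly free of it. The NA49 horn violates
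the width bound by 4--8\% for the kaon feed-down values considered. The
statistical error is 2\%, and the violation is significant only if the
systematic errors are common to the beam energies.
\end{abstract}

\section{Introduction}
\subsection{The horn and its interpretation}\label{stage}
In central Pb--Pb collisions the $K^+/\pi^+$ ratio passes through a narrow
maximum near $30A$ GeV, the `horn' \cite{NA49a,NA49b}. Such a maximum had been
predicted as a signal of deconfinement \cite{GG}. A broader one also arises in
a hadron gas, where the strangeness of hyperons must be balanced by kaons
\cite{BCOR}. It therefore matters how much of the horn is due to the baryons.

Rafelski and Letessier \cite{RL} addressed this with the double ratio
\begin{equation}\label{D}
\sqrt{\frac{K^+}{\pi^+}\,\frac{K^-}{\pi^-}}\,,
\end{equation}
in which the chemical potentials of directly produced mesons cancel. They found
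it flat at SPS and concluded that the horn is a baryon density effect. They
noted that baryon resonance decays spoil the cancellation, took the remainder
to be small, and gave no bound on it. That baryon resonances feed pions much
more than kaons was already known \cite{CS}.

Later work has been numerical. The ratio was mapped in the $T,\mu_b$ plane and
along the freeze-out curve \cite{CORW,Sat}, and fitted with chemical
non-equilibrium \cite{BMG,LR}. Heavy resonances and the $\sigma$ meson were
found to sharpen the calculated peak, and undiscovered states are expected to
sharpen it further \cite{ABS}. Current accounts attribute the horn to the joint
variation of $T$ and $\mu_b$ \cite{ABRS}, or to an entropy excess \cite{NS}.
Each of these results refers to a particular list of resonances and decays.
They leave open whether a better list could make a baryon density peak as
narrow as we like, and whether any observable removes the baryon density
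exactly. We answer both questions.

\subsection{Survey of the results}\label{survey}
In section \ref{chem} we collect all hadrons into sectors of given baryon
number and strangeness, and eliminate the baryon fugacity in favor of
$x=\mu_{\rm S}/T$.

Section \ref{shape} contains the main result. At fixed $T$ and
$\gamma_s/\gamma_q$, a maximum of $R=K/\pi$ obeys
\[
-\frac1R\frac{d^2R}{dx^2}\le 1+\mbox{explicit corrections},
\]
whatever the masses, widths and branching ratios. The corrections are given in
\req{Gam}, and the constant $1$ cannot be lowered. We also obtain bounds at
finite distance from the peak, one of which can be applied to three measured
points.

In section \ref{remove} we let all parameters vary. We show why \req{D} cannot
be repaired using mean yields alone, and give its exact replacement, \req{R0}.

Section \ref{SPS} compares with NA49. Sections \ref{chem}--\ref{remove} are
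exact within the stated model, while section \ref{SPS} needs further
approximations which we list there. No fit is performed.

\section{Hadrochemistry for an arbitrary spectrum}\label{chem}
\subsection{Yields by sector}\label{sectors}
We assume the usual framework of statistical hadronization \cite{RL}:
\begin{itemize}
\item Primary hadrons have grand canonical Boltzmann yields. The source is
isospin symmetric and has no net strangeness.
\item Mesons have $S=0,\pm1$, and baryons have $S=-n$ with $n=0,1,2,3$. The
spectrum is otherwise arbitrary, discrete or continuous, with convergent sums.
\item Resonances decay independently, conserving $B$ and $S$. Spectrum and
decays respect charge conjugation. Weak decays are not included.
\end{itemize}
We group hadrons by their charges, as in \cite{KRG,LTH}. The primary yields of
mesons, baryons and antibaryons are
\begin{equation}\label{prim}
M_0=vk_0,\quad M_\pm=vk\,e^{\pm x},\quad
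Y_n=vu\,y_ne^{-nx},\quad \overline Y_n=v\bar u\,y_ne^{nx},
\end{equation}
where $v=V\gamma_q^2$, $u=\gamma_qe^{\mu_b/T}$ and
$\bar u=\gamma_qe^{-\mu_b/T}$. The phase space sums $k_0,k,y_n$ depend only on
$T$ and $\gamma_s/\gamma_q$.

Within a sector all species carry the same chemical potential. After the
complete decay cascade, any final yield is therefore
\begin{equation}\label{final}
a=\sum_\alpha a_\alpha N_\alpha,\qquad a_\alpha\ge0 ,
\end{equation}
where $N_\alpha$ runs over the sector yields in \req{prim}. The coefficients
$a_\alpha$ also depend only on $T$ and $\gamma_s/\gamma_q$. We use isospin sums,
\[
\Pi=\pi^++\pi^0+\pi^-,\qquad K=K^++K^0,\qquad \Kb=K^-+\Kb{}^0,
\]
and define
\begin{equation}
R=\frac K\Pi,\qquad W=\frac1R,\qquad D=\frac{\sqrt{K\Kb}}{\Pi}.
\end{equation}
Apart from a factor $2/3$, $R$ is $K^+/\pi^+$ and $D$ is \req{D}. The
\emph{baryon-free ratio} $R_0$ is the value of $R$ at $u=\bar u=x=0$, for the
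same $T$ and $\gamma_s/\gamma_q$. This is the quantity $D$ is meant to measure.

A \emph{density scan} is a family of states with common $T$ and
$\gamma_s/\gamma_q$, in which $v,u,\bar u$ vary freely. It thus allows for a
varying $\gamma_q$. It also allows for interactions that rescale all mesons by
one factor, all baryons by a second and all antibaryons by a third, as in
\cite{VGS}. Bose statistics for pions only changes the sector $M_0$ by a
constant, and is covered if $\gamma_q$ is held fixed too.

\subsection{Strangeness conservation}\label{neutral}
Strangeness conservation reads
\begin{equation}\label{S0}
M_+-M_-=(1-q)\sum_n nY_n,\qquad
q=\frac{\sum_n n\overline Y_n}{\sum_n nY_n}.
\end{equation}
We consider baryon rich matter, $q<1$ and $x>0$. The state with the same $v$
and $x$, but with $(u,\bar u)$ replaced by $((1-q)u,0)$, is again neutral. Its
final yields are exactly
\begin{equation}\label{sub}
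a-q\,a_B-a_{\overline B},
\end{equation}
where $a_B$ and $a_{\overline B}$ are the parts of $a$ fed by baryons and by
antibaryons. In the rest of this section and in section \ref{shape} we use
these subtracted yields, so that $\bar u=0$. At SPS the subtraction is a
correction of a few per cent or less.

Now \req{S0} gives $u$ explicitly:
\begin{equation}\label{u}
u(x)=\frac{k\,(e^{2x}-1)}{y_1+2y_2e^{-x}+3y_3e^{-2x}}.
\end{equation}
The three terms of the denominator, once normalized, are probabilities for
$j=n-1=0,1,2$. Let $m$ be the mean of $j$ and $w$ its variance. Thus
\begin{equation}\label{m}
m=\frac{2Y_2+6Y_3}{Y_1+2Y_2+3Y_3}
\end{equation}
measures the importance of multistrange baryons. Since $j\le j^2\le2j$,
\begin{equation}\label{w}
m-m^2\le w\le 2m-m^2\le1 .
\end{equation}
With a prime for $d/dx$ and $c=\coth x>1$, we have $m'=-w$ and
\begin{equation}\label{du}
(\ln u)'=1+c+m,\qquad (\ln u)''=1-c^2-w .
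\end{equation}

The baryon density $\sum_nY_n/v$ has logarithmic derivative $1+c+m-\bar n$,
where $\bar n$ is the mean of $n$ over all baryons. The Cauchy--Schwarz
inequality gives $\bar n\le\sum n^2Y_n/\sum nY_n=1+m$. The derivative is
therefore positive, and $x$ is a monotonic measure of the baryon density.

\section{Shape of the baryon density peak}\label{shape}
\subsection{A solvable gas}\label{solv}
Consider first a gas without multistrange baryons, in which $K=M_+$,
$\Kb=M_-$, and pions come only from the sectors $M_0$ and $Y_0$. An example is
$\pi,K,N,\Lambda,\Sigma$ together with any non-strange resonances that decay by
pion emission. By \req{u},
\[
K=vk\,e^x,\qquad \Pi=vk\,[\,\omega+\sigma(e^{2x}-1)\,],
\]
with positive constants $\omega,\sigma$, and $R_0=1/\omega$. For
$\omega>2\sigma$ we set $e^{2x_*}=\omega/\sigma-1$. The bracket is then
$\sigma(e^{2x}+e^{2x_*})$, and
\begin{equation}\label{sech}
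R=R_0\,\frac{\cosh x_*}{\cosh(x-x_*)},\qquad
D=R_0\,\frac{1+e^{2x_*}}{e^{2x}+e^{2x_*}}.
\end{equation}

The spectrum sets the position of the peak and the scale $R_0$, but has no
influence on the width. A fall of 20\% from the top needs $|x-x_*|=\ln2$, that
is a factor 4 in $K/\Kb=e^{2x}$.

We also see that $D$ is far from constant. If the peak lies at $K/\Kb=3.3$,
the value measured at $30A$ GeV, then $D=0.65R_0$ there. The peak height is
$1.18R_0$, whereas $D=R_0$ would imply $1.82R_0$.

\subsection{Curvature of the sector yields}\label{curv}
We now return to an arbitrary spectrum and admit all decays, including
$K^*\to K\pi$, $\phi\to K\Kb$, $N^*\to\Lambda K$ and $Y^*\to N\Kb$. We divide
every yield by $M_+$:
\begin{equation}
P=\frac{\Pi}{M_+},\qquad Q=\frac{K}{M_+},\qquad R=\frac QP,\qquad
F_\alpha=\frac{N_\alpha}{M_+}.
\end{equation}
Along a density scan, $P$ and $Q$ are combinations of the $F_\alpha(x)$ with
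constant non-negative coefficients. Hence $P''/P$ is the average of
$G_\alpha=F_\alpha''/F_\alpha$ over the parents of the final pions. Likewise
$Q''/Q$ is its average over the parents of the final kaons.

For the mesons $M_+,M_0,M_-$ we have $F\propto1,e^{-x},e^{-2x}$, so that
$G=0,1,4$. By charge conjugation $M_+$ and $M_-$ give equally many pions per
parent. In $P$ they therefore enter through $1+e^{-2x}$, for which
\begin{equation}\label{GK}
G=\frac4{e^{2x}+1}=1+(1-2\tanh x).
\end{equation}

For the baryons $F_n\propto u\,e^{-(n+1)x}$, and \req{du} gives
\begin{equation}\label{Gn}
G_n=(c+m-n)^2+1-c^2-w=1-(n-m)\,[\,2c-(n-m)\,]-w .
\end{equation}
We assume from here on that $m\le1/2$. The data have $m\lesssim0.2$. There are
three cases:
\begin{itemize}
\item For $n=0$, $G_0=1+2cm+m^2-w$. By \req{w}, $m^2\le w\le2m$. Hence
$1\le G_0\le1+2cm$.
\item For $n=1,2$ we have $0<n-m\le2<2c$. Hence $G_n\le1$.
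\item For $n=3$, $G_3\le1+(3-m)(3-m-2c)\le1+(3-m)(1-m)\le4$.
\end{itemize}
In addition, the first form of \req{Gn} with $w\le1$ shows that $G_n\ge-c^2$
for every $n$.

Let $f_N$, $f_K$ and $f_\Omega$ be the fractions of final pions that descend
from $Y_0$, from $M_\pm$ and from $Y_3$. Let $g$ be the fraction of $K$ that
descends from hyperons, as in $Y^*\to\Xi K$. On an interval $J$ of $x$, choose
constants $\Gamma>0$ and $\beta\ge0$ such that throughout $J$
\begin{equation}\label{Gam}
\Gamma^2\ge1+2m\coth x\;f_N+(1-2\tanh x)f_K+3f_\Omega,\qquad
\beta^2\ge g\coth^2x .
\end{equation}
Averaging the bounds on the $G_\alpha$, we obtain
\begin{equation}\label{ode}
P''\le\Gamma^2P,\qquad Q''\ge-\beta^2Q\qquad\mbox{on }J.
\end{equation}

No resonance mass or individual branching ratio enters \req{Gam}. Since
$f_N+f_K\le1$, even these two fractions need not be known. Without multistrange
baryons, and for $e^{2x}\ge3$, we may take $\Gamma=1$ whatever the origin of
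the pions. If hyperon resonances emit no $S=+1$ kaons, we may take $\beta=0$.

\subsection{Minimum width}\label{width}
Let $x_*\in J$ be a stationary point of $R$. There $P'/P=Q'/Q\equiv\delta$, so
that $R''/R=Q''/Q-P''/P$. By \req{ode},
\begin{equation}\label{local}
-\frac{R''(x_*)}{R(x_*)}\le\Gamma^2+\beta^2 .
\end{equation}

To move away from the peak we put $t=x-x_*$. Variation of constants gives
\begin{align*}
P&=P(x_*)\Big[\cosh\Gamma t+\frac\delta\Gamma\sinh\Gamma t\Big]
 +\int_0^t\frac{\sinh\Gamma(t-t')}{\Gamma}\,(P''-\Gamma^2P)\,dt',\\
Q&=Q(x_*)\Big[\cos\beta t+\frac\delta\beta\sin\beta t\Big]
 +\int_0^t\frac{\sin\beta(t-t')}{\beta}\,(Q''+\beta^2Q)\,dt',
\end{align*}
where the integrands are evaluated at $x_*+t'$, and $\beta=0$ is understood as
a limit. For either sign of $t$ the first integral is non-positive. The second
is non-negative if $\beta|t|\le\pi$. The first bracket is positive because
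$P>0$. For $x\in J$ with $\beta|t|\le\pi$ we conclude that
\begin{equation}\label{global}
\frac{R(x)}{R(x_*)}\ge
\frac{\cos\beta t+(\delta/\beta)\sin\beta t}
     {\cosh\Gamma t+(\delta/\Gamma)\sinh\Gamma t}.
\end{equation}
When $K=M_+$ we have $\beta=\delta=0$, and the right side is
$1/\cosh\Gamma t$.

For use with data we need a form that does not refer to $x_*$. Take
$x_1<x_2<x_3$ in $J$. Let $\widetilde P$ solve
$\widetilde P''=\Gamma^2\widetilde P$ and agree with $P$ at $x_1$ and $x_3$.
The difference $d=P-\widetilde P$ vanishes at both ends and obeys
$d''\le\Gamma^2d$. A negative interior minimum would have
$d''\ge0>\Gamma^2d$, which is impossible. Hence $d\ge0$, and with $P=WQ$,
\begin{equation}\label{three}
W_2\ge U\equiv
\frac{W_1Q_1\sinh\Gamma(x_3-x_2)+W_3Q_3\sinh\Gamma(x_2-x_1)}
     {Q_2\sinh\Gamma(x_3-x_1)}.
\end{equation}

{\em For every hadron spectrum and decay table of subsection \ref{sectors},
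and on any interval with $m\le1/2$, a density scan obeys
Eqs.\,(\ref{local}), (\ref{global}) and (\ref{three}) with the constants of
\req{Gam}. The gas of \req{sech} attains equality in all three, with
$\Gamma=1$ and $\beta=0$.}

The restriction to fixed $T$ cannot be dropped. Add to the spectrum an
unflavored meson of mass $M$ which decays into pions, with a degeneracy such
that it doubles $\Pi$ at a temperature $T_0$. Up to powers of $T$, its yield
varies as $\exp[M(1/T_0-1/T)]$. For large $M$, $R$ then falls near $T_0$ as
steeply as we wish. New resonances can thus sharpen the horn without limit
through the temperature, which is the mechanism of \cite{ABS}. They cannot do
so through the baryon density.

\section{Removing the baryon density}\label{remove}
\subsection{Mean yields do not suffice}\label{nogo}
One might hope to repair $D$ by including the yields of protons, hyperons or
the $\phi$. Consider a state with $x>0$ and $\bar u=0$. Suppose that some
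non-strange baryon resonance has two open channels which differ only in the
number of pions, such as $N\pi$ and $N\pi\pi$. Suppose the same for some
unflavored meson.

We shift their branching ratios so that, in this state, the sector $Y_0$ gives
$\Delta$ more pions and the sector $M_0$ gives $\Delta$ fewer. No mean yield
of a stable hadron changes. The baryon-free pion yield, however, drops by
$\Delta$, so that $R_0$ changes.

Along the density scan at fixed $v$, the derivative $\Pi'$ changes by
$\Delta\,(\ln u)'\ne0$. The derivatives of all other stable yields stay the
same. Let $\Phi$ be a differentiable function of these yields which is constant
along the scan for both decay tables. Subtracting the two conditions $\Phi'=0$
leaves
\begin{equation}
\Delta\,(\ln u)'\,\frac{\partial\Phi}{\partial\Pi}=0 .
\end{equation}

{\em The stable mean yields do not determine $R_0$ unless the decay table is
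given. A function of them which is independent of baryon density for every
decay table cannot depend on the pion yield.}

\subsection{An exact baryon-free ratio}\label{exact}
The missing information is present in correlations. Fluctuations were proposed
as a probe of resonance feed-down in \cite{JK}. In lattice QCD, cumulants of
$B$ and $S$ are used to project on the partial pressures of the sectors
\cite{Baz}. We apply that projection to the decay products.

In this subsection the gas is ideal, antibaryons are kept, and all parameters
are arbitrary. The symbols $\Pi,K,\Kb,B,S$ denote event-by-event numbers. For
joint cumulants $\langle\cdots\rangle_c$ we define
\begin{equation}
[X_1\cdots X_r]=\langle X_1\cdots X_r\rangle_c
               -\langle X_1\cdots X_r\,B\,B\rangle_c .
\end{equation}

The primary species $i$ are independent Poisson variables with means $N_i$,
and they decay independently. For additive quantities $X_l$ this gives
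\[
\ln\big\langle e^{\sum_lt_lX_l}\big\rangle
=\sum_iN_i\Big({\rm E}_i\big(e^{\sum_lt_lX_l}\big)-1\Big),
\]
where ${\rm E}_i$ averages over the decay products of one parent $i$. These
products carry exactly the charges $B_i,S_i$ of the parent. Differentiating, we
find
\begin{equation}\label{proj}
[X_1\cdots X_r]=\sum_iN_i\,(1-B_i^2)\,{\rm E}_i(X_1\cdots X_r).
\end{equation}
Baryons and antibaryons drop out of this sum.

It follows that $[S]=M_+-M_-$ and $[SS]=M_++M_-$, so that
\begin{equation}\label{xmeas}
\tanh x=\frac{[S]}{[SS]}.
\end{equation}
Let $a$ be $\Pi$ or $K_t=K+\Kb$. Both are even under charge conjugation, so
$M_+$ and $M_-$ have a common coefficient $a_1$ in \req{final}. With $a_0$ the
coefficient of $M_0$, \req{proj} gives
\[
[a]=a_0M_0+2a_1vk\cosh x,\qquad [aS]=2a_1vk\sinh x .
\]
Since $\cosh x-\tanh(x/2)\sinh x=1$, the combination $[a]-\tanh(x/2)[aS]$
equals $a_0M_0+2a_1vk$. This is the mean of $a$ in the baryon-free state, in
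which $K=\Kb$. We arrive at
\begin{equation}\label{R0}
R_0=\frac12\,\frac{[K_t]-\tanh(x/2)\,[K_tS]}{[\Pi]-\tanh(x/2)\,[\Pi S]}.
\end{equation}

{\em With $x$ from \req{xmeas}, the right side of \req{R0} is exactly
independent of $V$, $\mu_b$ and $\mu_{\rm S}$, for every spectrum and every
decay table.} Bose statistics for primary pions does not affect this, since
they contribute only to the mean $\langle\Pi\rangle$.

This result requires cumulants up to fourth order, including neutral carriers
of $B$ and $S$. In an experiment these must be corrected for volume
fluctuations and global conservation laws \cite{VPK}. We know of no measurement
of the required set.

\section{The horn at SPS}\label{SPS}
\subsection{Method of comparison}\label{method}
Table \ref{data} lists the NA49 $4\pi$ yields \cite{NA49a,NA49b}, with the
$\pi^+$ yields as revised in \cite{NA49b}. We neglect the neutron excess and
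set $\Pi=\frac32(\pi^++\pi^-)$, $K=2K^+$ and $\Kb=2K^-$. For $B$ we use the
number of wounded nucleons.

\begin{table}[htb]
\caption{\label{data}NA49 yields and derived ratios. The last column is
\req{R0m} for the illustrative values $\nu=0.7$, $\kappa=0$, $\epsilon=0.1$.}
\begin{center}
\begin{tabular}{r|rrrr|ccc}
\hline\hline
$A$ GeV&$\Pi$&$K$&$\Kb$&$B$&$W$&$\frac32D$&$\frac32R_0$\\
\hline
20 & 616.5& 81.4& 20.6&349&7.574&0.100&0.135\\
30 & 772.5&105.8& 32.0&349&7.302&0.113&0.143\\
40 & 917.7&118.2& 38.4&349&7.764&0.110&0.132\\
80 &1358.0&153.8& 64.8&349&8.830&0.110&0.124\\
158&1849.9&206.0&103.8&362&8.980&0.119&0.130\\
\hline
\end{tabular}
\end{center}
\end{table}

Since \req{xmeas} has not been measured, we estimate $x$ from $K/\Kb$. We keep
the two main sources of extra kaons,
\begin{equation}\label{kaon}
K=M_++h\sqrt{M_+M_-},\qquad
\Kb=M_-+h\sqrt{M_+M_-}+\epsilon\,(M_+-M_-).
\end{equation}
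Here $h$ describes decays such as $\phi\to K\Kb$, and $\epsilon$ is the
fraction of hyperon strangeness released as $\Kb$. We take both to be constant,
and neglect $K$ from baryon resonances. Then $Q=1+he^{-x}$.

With the full particle list, decays lower $K^+/K^-$ at SPS by up to about 25\%
\cite{NS}. At $30A$ GeV and $h=0$ this corresponds to $\epsilon\simeq0.1$. We
consider $0\le\epsilon\le0.15$.

\subsection{Can baryon density alone produce the horn?}\label{test}
We apply \req{three} with the points $1,2,3$ at $80A$, $30A$ and $20A$ GeV. To
choose $\Gamma$ we use the hyperon yields \cite{NA49c}, with the customary
estimates $Y_1\simeq1.6(\Lambda+\Sigma^0)$ and $Y_2\simeq2\Xi^-$. At the three
energies these give $m\simeq0.16$, $0.14$ and $0.12$. We allow $m\le0.2$ to
make room for the $\Omega$.

In all cases $x\ge0.432$, so that $2m\coth x<0.99$ and $1-2\tanh x<0.19$. Thus
$\Gamma^2=2$ satisfies \req{Gam} whenever $f_N\le0.9$ and $f_\Omega\le0.03$.
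This leaves the origin of the pions almost unrestricted.

\begin{table}[htb]
\caption{\label{res}The bound \req{three} for $\Gamma^2=2$. A density scan
requires $U/W_2\le1$. Errors are the published statistical errors, propagated
linearly.}
\begin{center}
\begin{tabular}{cc|ccc|cc}
\hline\hline
$\epsilon$&$h$&$x_1$&$x_2$&$x_3$&$U$&$U/W_2$\\
\hline
0   &0  &0.432&0.598&0.687&7.89&$1.08\pm0.02$\\
0.10&0  &0.515&0.746&0.886&7.79&$1.07\pm0.02$\\
0.10&0.1&0.569&0.828&0.986&7.74&$1.06\pm0.02$\\
0.15&0  &0.571&0.859&1.055&7.64&$1.05\pm0.02$\\
\hline
\end{tabular}
\end{center}
\end{table}

The bound is violated in every row of table \ref{res}. The table omits the
antibaryon subtraction, \req{sub}. This is largest at $80A$ GeV, where the
hyperon data give $q\simeq0.055$. For a baryonic pion fraction of $0.3$ it
lowers $W_1$ by about 2\%, and $U/W_2$ by about $0.01$. An excess of roughly
two to four statistical standard deviations remains.

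The excess has a direct meaning, because $U$ is linear in $W_1$ and $W_3$ with
positive coefficients. At $20A$ or at $80A$ GeV, the measured $R$ must lie
below the density scan through the $30A$ GeV point by at least the factor
$U/W_2$. That part of the horn requires a change of $T$ or $\gamma_s/\gamma_q$,
or physics outside the model.

Two cautions apply. We chose the three energies knowing the data. With $40A$ or
$158A$ GeV as point 1, the second row would read $1.05$ or $1.04$. Moreover,
NA49 describes its systematic errors as largely common to the energies
\cite{NA49b}, and a common normalization of pions or of kaons cancels in
$U/W_2$. If these errors were independent, the uncertainty would be about
$0.09$ and the test would be inconclusive.

\subsection{Is the baryon-free ratio monotonic?}\label{mono}
The argument of \cite{RL} can also be read in a weaker sense. The parameters
may change with energy, but $R_0$ only rises and saturates, and the flatness of
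$D$ is the evidence for this.

Let $\nu$ and $\kappa$ be the mean numbers of pions per primary baryon and per
primary strange meson. For $h=0$, and neglecting antibaryons, \req{final} gives
at any $T$, $\gamma_q$ and $\gamma_s$
\begin{equation}\label{R0m}
R_0=\frac{\sqrt{M_+M_-}}{\Pi-\nu B-\kappa H},\qquad
H=\big(\sqrt{M_+}-\sqrt{M_-}\big)^2,
\end{equation}
with $M_+=K$ and $M_-=(\Kb-\epsilon K)/(1-\epsilon)$. Nucleons and
$\Delta(1232)$ alone give $\nu=0.41$ at $T=140$ MeV and $0.44$ at $150$ MeV,
and heavier resonances raise it. In the illustration of table \ref{data}, $R_0$
exceeds $D$ by 9\% at $158A$ GeV and by 36\% at $20A$ GeV.

We now leave $\nu$ free at each energy. Let $r$ be the ratio of
$\sqrt{M_+M_-}$ at $80A$ GeV to that at $30A$ GeV. The condition that $R_0$
does not fall between these energies is
\[
\nu_{80}\ge r\nu_{30}+\frac{\Pi_{80}-r\,\Pi_{30}}B
 +\frac{r\kappa_{30}H_{30}-\kappa_{80}H_{80}}B .
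\]
For our range of $\epsilon$, the last term is non-negative as long as
$\kappa_{80}\le1.9\,\kappa_{30}$. Dropping it, we obtain the necessary
conditions
\begin{equation}\label{nu}
\nu_{80}\ge
\begin{cases}
1.72\,\nu_{30}+0.09,&\epsilon=0,\\
1.83\,\nu_{30}-0.16,&\epsilon=0.10,\\
1.94\,\nu_{30}-0.40,&\epsilon=0.15.
\end{cases}
\end{equation}

For $\nu_{30}=0.7$ and $\epsilon=0.1$ this demands
$\nu_{80}\ge1.12\pm0.07$ (statistical). The number of pions per baryon would
have to grow by 60\%, while the fitted temperature rises by 7 MeV \cite{NS}. We
have not shown that such growth is impossible. If $\nu$ instead stays at $0.7$,
$R_0$ falls by 13\%, although $D$ falls by only 2\%. This is close to the
13--15\% drop of $\gamma_s/\gamma_q$ in the fits of \cite{NS}. A flat double
ratio is therefore no evidence that $R_0$ is free of a peak.

\subsection{Final remarks}\label{finalrem}
We have shown that baryon density can produce a maximum of $K^+/\pi^+$ only
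with a minimum width, and that new resonances cannot narrow it beyond
Eqs.\,(\ref{local})--(\ref{three}). We have also shown that the double ratio
retains a baryon density dependence which mean yields alone cannot remove, and
that \req{R0} removes it exactly. These results do not depend on a resonance
list.

The experimental question is not closed. The NA49 central values are sharper
than the bound permits, and they suggest that a peak survives in the
baryon-free ratio. Both findings rest on the point-to-point accuracy of the
data and on the approximations of subsection \ref{method}. Neither identifies
the cause, and neither establishes deconfinement. A scan from $20A$ to $80A$
GeV with point-to-point errors near 1\% would decide \req{three} for the
feed-down values considered here.

\end{document}
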